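\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\bfe}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dt}{\frac{d}{dt}}

\title{Optimal recovery of the size distribution from one moment\\ in the nonlinear Becker--D\"oring system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a depolymerisation experiment one records an average over all polymer sizes and asks for the initial size distribution. The stability of this inverse problem has been analysed for linear continuous approximations with a constant rate. We treat the discrete reaction system itself,
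\[\mathcal C_i+\mathcal C\rightleftharpoons\mathcal C_{i+1},\]
with size-dependent rates, nucleation and the nonlinear coupling through the monomers, in the regime where polymers dissolve. Let $1/\ep$ be the typical size. We prove an observability inequality, uniform in $\ep$, from any one moment of order $k\in\{0,1,2\}$, as soon as the experiment outlasts the dissolution time. For data in $H^s$ and noise of size $\delta$, the error is $\delta^{s/(s+k+1)}$ until the resolution reaches $\ep^{-1/2}$ monomers, and then improves logarithmically. Matching lower bounds give the minimax error jointly in $\ep$ and $\delta$. When the mass is measured, a convex least-squares problem attains it. The dissolution time cannot be lowered, and exact uniqueness can fail at the scale of one monomer. For pure depolymerisation at rate $i^\alpha$, with the number of polymers measured, the optimal resolution changes exponent at $\alpha=1/2$.
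\end{abstract}

\section{Introduction}

The size distribution of a sample of amyloid fibrils is hard to measure, whereas its polymerised mass, or the light that it scatters, is easily followed in time. Armiento, Doumic, Moireau and Rezaei~\cite{ADMR} proposed to let the sample depolymerise and to infer the distribution from such a curve. A similar question arises in crystallisation, where the solute concentration is recorded~\cite{Bri}. In this article we determine how accurately the distribution can be recovered, by any method, when the data come from the chemical kinetics.

\subsection{Starting point: the reaction system}

Fix an integer $i_0\ge0$ and a small parameter $\ep$. For $i\geq1$, let $u_i(t)$ be the concentration of polymers with $i_0+i$ monomers, whose scaled size is $x_i=\ep(i_0+i)$. Let $c(t)$ be the concentration of free monomers. With attachment rates $a_i=a(x_i)$ and detachment rates $b_i=b(x_i)$, the system reads
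\begin{equation}\label{BD}
\left\{\begin{aligned}
&\dot u_i=\ep^{-1}(J_{i+1}-J_i),\qquad u(0)=u^0,\\
&J_1=b_1u_1-\nu(c),\qquad J_i=b_iu_i-c\,a_{i-1}u_{i-1}\quad(i\ge2),\\
&c+M_1=\rho,\qquad M_k:=\ep\textstyle\sum_{i\ge1}x_i^ku_i .
\end{aligned}\right.
\end{equation}
The total mass $\rho>0$ is given. The nucleation rate $\nu$ is a polynomial with nonnegative coefficients and $\nu(0)=0$. For $i_0=1$ and $\nu(c)=\nu_0c^2$, this is the Becker--D\"oring system~\cite{BCP} in its large-size scaling~\cite{CGPV,DHY}. For $a=\nu=0$ and constant $b$, it is the depolymerisation model of Doumic and Moireau~\cite{DM}, with the same moments.

Except in Section~\ref{s:power}, we assume that $a,b\in C^2(\mathbb R)$ are bounded with their first two derivatives, and that detachment dominates:
\begin{equation}\label{H}
a\ge0,\qquad b-\rho a\ge v_*>0\qquad\text{on }[0,\infty).
\end{equation}
The initial sizes are at most $L$. We write $v_c=b-ca$ and define the \emph{dissolution time}
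\[T_*=\int_0^L\frac{dx}{b(x)-\rho a(x)}.\]
The rates are known. One moment $M_k$, with $k\in\{0,1,2\}$, is measured on $(0,T)$ with an error at most $\delta$ in $L^2(0,T)$. The unknown is $u^0$.

\subsection{Earlier work on the inverse problem}

The article~\cite{ADMR} treats the transport equation obtained from constant-rate depolymerisation as $\ep\to0$. That problem is mildly ill-posed, of order $k+1$. Doumic and Moireau~\cite{DM} derived a more accurate advection-diffusion model. For it they proved logarithmic stability from the boundary trace, with constants of size $e^{C/\ep}$. They emphasised the balance between model accuracy and ill-posedness, and expected constants uniform in $\ep$ once $T$ reaches $L/b$.

Olay\'e~\cite{O1,O2} uses the same two levels of approximation for telomere shortening. For linear autonomous birth-and-death processes, Yamato and Yano~\cite{YY} recover the initial law from the exact law of a hitting time. To our knowledge, neither a stability estimate uniform in $\ep$ and $\delta$ nor an optimal rate was known for~\eqref{BD}, even in the linear case.

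The expectation in~\cite{DM} was linked there to the uniform controllability problem of Coron and Guerrero~\cite{CG}. Koike and Laheurte~\cite{KL} have since shown that the threshold for that problem is $2L/b$, not $L/b$. For the recovery of the initial state of~\eqref{BD}, the transport time turns out to be enough.

\subsection{Plan of the article and main results}

Let $\Omega(\ep,\delta)$ be the largest $L^2$ distance between two initial data, bounded in $H^s$, whose measured moments differ by at most $\delta$. Put $p=s+k+1$. Our main result is that for $T>T_*$, with constants independent of $\ep$ and $\delta$,
\begin{equation}\label{main}
\Omega(\ep,\delta)\asymp
\begin{cases}
\delta^{s/p},&\ep^{p/2}\le\delta\le1,\\[4pt]
\left(\dfrac{\ep}{1+\log(\ep^{p/2}/\delta)}\right)^{s/2},&e^{-\eta/\ep}\le\delta\le\ep^{p/2},
\end{cases}
\end{equation}
where $\eta>0$ is small. The upper bound is Theorem~\ref{th:stab} and needs only the assumptions above. The lower bound is Theorem~\ref{th:low}. In the second regime it also requires the rates to be analytic on some small interval of sizes.

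Section~\ref{s:direct} contains the estimates on the direct problem. Section~\ref{s:setting} relates each moment to a boundary value, up to a nonlocal remainder. A severely ill-posed problem is not in general stable under such a perturbation, and the time-dependent coefficients exclude spectral methods. Section~\ref{s:solution} overcomes both difficulties with a log-convexity inequality that is uniform in $\ep$ and absorbs the remainder. It gives the observability inequality, Theorem~\ref{th:obs}, and optimal estimators, Theorem~\ref{th:est}. Section~\ref{s:opt} proves optimality, and Section~\ref{s:power} treats power-law rates.

\subsection{Notation}

Sequences are indexed by $i\ge1$, and a function $\phi$ is identified with $(\phi(x_i))_i$. We set
\[\ip fg=\ep\sum_if_ig_i,\qquad \nm f^2=\ip ff,\qquad\nm f_*=\nm{e^xf},\qquad\nabla f_i=\frac{f_{i+1}-f_i}\ep,\]
and $\nm f_{H^s}=\sum_{j=0}^s\nm{\nabla^jf}$. Note that $\sup_i|f_i|\le\nm f_{H^1}$, and that $|\ip\phi f|\le C\nm f_*$ if $\phi$ grows polynomially. For an integer $s\ge1$ and $R>0$, the admissible data are
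\[\U_s=\{u^0\ge0:\ u^0_i=0\text{ for }x_i>L,\ \ip x{u^0}\le\rho,\ \nm{u^0}_{H^s}\le R\}.\]
No compatibility condition is imposed at small sizes. The symbol $L^2$ stands for $L^2(0,T)$.

Throughout, $\ep$ is small enough. The letters $C$ and $\kappa$ denote large and small positive constants independent of $\ep$, $\delta$ and the data. In Sections~\ref{s:direct}--\ref{s:solution} they depend on $a,b$ only through $v_*$, a bound on the $C^2$ norms and, where $T>T_*$ is assumed, a lower bound on $T-T_*$.

\section{Estimates for the direct problem}\label{s:direct}

We write~\eqref{BD} as $\dot u=A_cu+\nu(c)\bfe$, where $\bfe=\ep^{-1}(1,0,0,\dots)$ and, with $z_0=0$,
\[(A_cz)_i=\ep^{-1}\big[b_{i+1}z_{i+1}-b_iz_i-c(a_iz_i-a_{i-1}z_{i-1})\big].\]
The right-hand side is locally Lipschitz for $\nm\cdot_*$, and the flow preserves $u\ge0$ and $c\ge0$, as in~\cite{BCP}. Each admissible datum thus has a unique global solution, with $0\le c\le\rho$. Summation by parts gives
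\begin{equation}\label{weak}
\begin{gathered}
\ip\phi{A_cz}=\ip{\cL_c\phi}z-\phi(x_0)b_1z_1,\\
\cL_c\phi(x)=c\,a(x)\frac{\phi(x+\ep)-\phi(x)}\ep+b(x)\frac{\phi(x-\ep)-\phi(x)}\ep ,
\end{gathered}
\end{equation}
where $x_0=\ep i_0$. In particular,
\begin{equation}\label{M1}
M_1'=-\dot c=-\ip{v_c}u-i_0b_1\,\ep u_1+x_1\nu(c).
\end{equation}

\subsection{Energy estimates}

Consider first the linear equation $\dot z=A_cz+F$, for a measurable $c:[0,T]\to[0,\rho]$. The matrix $A_c$ has norm $O(1/\ep)$ on any weighted space whose consecutive weights are comparable. Its off-diagonal entries are nonnegative, so the comparison principle holds. By~\eqref{weak}, if such a weight $\chi>0$ satisfies $\cL_c\chi\le\lambda\chi$, then
\begin{equation}\label{l1}
\dt\ip\chi{|z|}\le\lambda\ip\chi{|z|}+\ip\chi{|F|}.
\end{equation}

Attachment and nucleation create a boundary layer at small sizes. To describe it, fix $\theta\in(0,1)$ with $b-\rho a/\theta\ge v_*/2$ on $[0,\infty)$, and let $\Theta_i=\theta^i$. A direct computation gives
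\begin{equation}\label{super}
A_c\Theta\le-\kappa\ep^{-1}\Theta,\qquad A_c1\le C.
\end{equation}
We measure source terms by
\[\nm F_\sharp=\inf\{\nm{F'}_*+\beta:\ \beta\geq0,\ |F|\le F'+\beta\ep^{-1}\Theta\}.\]
Then $\nm\bfe_\sharp\le C$, and index shifts are bounded for this norm. Finally, let
\[E(z)=z_1^2+\sum_{i\ge1}(z_{i+1}-z_i)^2,\qquad\text{so that}\qquad z_i^2\le i\,E(z).\]

\begin{lemma}\label{l:energy}
If $\dot z=A_cz+F$, then
\[\dt\nm z_*^2+\frac{v_*}2E(z)\le C\big(\nm z_*^2+\nm F_\sharp^2\big).\]
If $F=0$, the same holds with $\nm z$ in place of $\nm z_*$.
\end{lemma}

\begin{proof}
Let $\varpi=e^{2x}$ or $\varpi=1$, and put $q_i=\varpi_ib_{i+1}+c\,\varpi_{i+1}a_i\ge v_*$ for $i\ge0$. With $z_0=0$,
\[2\ip{\varpi z}{A_cz}=\sum_{i\ge1}\big(q_i+q_{i-1}-2\varpi_i(b_i+ca_i)\big)z_i^2-\sum_{i\ge0}q_i(z_{i+1}-z_i)^2 .\]
The coefficient in the first sum is $O(\ep\varpi_i)$. Since $\sum_i\varpi_i\theta^i\sqrt i\le C$, we also have $|\ip{\varpi z}F|\le C\nm F_\sharp(\nm z_*+E(z)^{1/2})$. Young's inequality concludes.
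\end{proof}

\begin{lemma}\label{l:apriori}
If $u^0\in\U_1$, then $\sup_iu_i+\nm u_*+|\dot c|+\nm{\nabla u}_\sharp\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
By~\eqref{super}, $Ce^{Ct}+C\Theta$ is a supersolution, which bounds $u_i$. Lemma~\ref{l:energy} bounds $\nm u_*$, and~\eqref{M1} then bounds $\dot c$.

Let $y=\nabla u$. Applying $\nabla$ to the equation, and using $\nabla(bu)_i=b_iy_i+(\nabla b)_iu_{i+1}$ and its analogue for $a$, we get
\[\dot y=A_cy+r+\ep^{-1}\beta(t)\bfe,\qquad|r_i|\le C(|y_i|+|y_{i+1}|+u_i+u_{i+1}),\]
where $\beta=ca_1u_1-\nu(c)-\ep c(\nabla a)_1u_2$ is bounded. Let $y^B$ solve $\dot y^B=A_cy^B+\ep^{-1}\beta\bfe$ with zero initial datum. By~\eqref{super}, $|y^B|\le C\ep^{-1}\Theta$. The difference $y-y^B$ has source $r$, and $\nm r_\sharp\le C(1+\nm{y-y^B}_*)$. Lemma~\ref{l:energy} and Gronwall's lemma give $\nm{y-y^B}_*\le C$.
\end{proof}

From now on, $(u,c)$ and $(\tilde u,\tilde c)$ are two solutions with data in $\U_1$, and
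\[w=u-\tilde u,\qquad m_k=M_k-\tilde M_k,\qquad\gamma=c-\tilde c=-\ip xw.\]
Write $\nu(c)-\nu(\tilde c)=\gamma\nu_1$, with $\nu_1$ bounded. Then
\begin{equation}\label{diff}
\dot w=A_cw+\gamma G,\qquad G_i=-\ep^{-1}(a_i\tilde u_i-a_{i-1}\tilde u_{i-1})+\nu_1\bfe_i,
\end{equation}
with $\tilde u_0=0$. Lemma~\ref{l:apriori} gives $\nm G_\sharp\le C$.

\begin{proposition}\label{p:lip}
For $0\le t_0\le T$,
\begin{equation}\label{lip}
\sup_{[t_0,T]}\nm w_*^2+\int_{t_0}^TE(w)\,dt\le C\nm{w(t_0)}_*^2 .
\end{equation}
Moreover, if $\dot z=A_cz$ and $z(0)=w^0$, then
\begin{equation}\label{lin}
\nm{w(t)-z(t)}_*\le C\sup_{[0,t]}|\ip xz|.
\end{equation}
\end{proposition}

\begin{proof}
Both $w$ and $w-z$ have source $\gamma G$. Apply Lemma~\ref{l:energy} and Gronwall's lemma, with $|\gamma|\le C\nm w_*$ for the first claim and $|\gamma|\le|\ip xz|+C\nm{w-z}_*$ for the second.
\end{proof}

\subsection{The tail equation and the dissolution estimate}

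As in the uniqueness proof of~\cite{LM}, we introduce the tails $W_i=\ep\sum_{j\ge i}w_j$. Thus $\nabla W=-w$ and $W_1=m_0$. If $\phi'$ grows polynomially, summation by parts gives
\begin{equation}\label{sbp}
\ip\phi w=\phi(x_0)W_1+O(\nm W_*).
\end{equation}
Since $\ep|W_1|\le\nm W_*$, it follows that $|\gamma|\le C\nm W_*$. With the convention $\nabla W_0=0$, system~\eqref{BD} gives
\[\dot W_i=b_i\nabla W_i-ca_{i-1}\nabla W_{i-1}+\gamma\Gamma_i,\]
where $\Gamma_1=\nu_1$ and $\Gamma_i=a_{i-1}\tilde u_{i-1}$ for $i\geq 2$. As $\nm\Gamma_*\le C$, the sequence $Z=e^xW$ satisfies
\begin{equation}\label{Z}
\dot Z_i=b_i\nabla Z_i-ca_{i-1}\nabla Z_{i-1}+r_i,\qquad\nabla Z_0=0,\qquad\nm r\le C\nm Z.
\end{equation}
Put $d_i=(b_i+ca_i)/2$ and $v_i=b_i-ca_i$. Then~\eqref{Z} reads $\dot Z=-SZ+KZ+r$, where
\[(SZ)_i=d_{i-1}\nabla Z_{i-1}-d_i\nabla Z_i,\qquad(KZ)_i=\tfrac12(v_i\nabla Z_i+v_{i-1}\nabla Z_{i-1}).\]
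The operator $S$ is symmetric, and
\begin{equation}\label{SK}
\begin{gathered}
\ip{SZ}Z=\sum_id_i(Z_{i+1}-Z_i)^2,\\
2\ip{KZ}Z=\sum_iv_i(Z_{i+1}^2-Z_i^2)=-v_1Z_1^2+O(\nm Z^2).
\end{gathered}
\end{equation}
Hence $\dt\nm Z^2\le C\nm Z^2$, and therefore
\begin{equation}\label{gamma}
|\gamma(t)|\le C\nm{W^0}\qquad\text{on }[0,T].
\end{equation}

The next result is a nonlinear, discrete analogue of the dissipation estimate of~\cite{CG}.

\begin{proposition}\label{p:flush}
If $T>T_*$, then $\nm{W(T)}_*\le Ce^{-\kappa/\ep}\nm{W^0}$.
\end{proposition}

\begin{proof}
Let $T_1=(T+T_*)/2$ and $\chi(x)=\exp\big(\frac\mu\ep\int_0^xdy/v_\rho(y)\big)$. Since $v_c\ge v_\rho$, Taylor's formula gives
\[\cL_c\chi\le-\frac\mu\ep(1-C\mu-C\ep)\chi.\]
Fix $\mu>0$ so small that $\cL_c\chi\le-\lambda\chi/\ep$ for some $\lambda$ with $\lambda T_1>\mu T_*$. By~\eqref{l1}, $\ip\chi{\tilde u}\le Ce^{(\mu T_*-\lambda t)/\ep}+C\ep$, so
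\[\ip\chi{|G|}\le C\ep^{-1}e^{(\mu T_*-\lambda t)/\ep}+C.\]
The quantity $\Psi=\ip\chi{|w|}$ satisfies
\[\Psi'\le-\lambda\ep^{-1}\Psi+|\gamma|\ip\chi{|G|},\qquad\Psi(0)\le C\ep^{-1}e^{\mu T_*/\ep}\nm{W^0}.\]
Integrating with~\eqref{gamma} gives $\Psi(T_1)\le C\nm{W^0}$. On $[T_1,T]$ we have $\ip\chi{|G|}\le C$ and $|\gamma|\le C\Psi$, so $\Psi'\le(C-\lambda/\ep)\Psi$. Finally $|W_i|\le\Psi/\chi_i$, whence $\nm W_*\le C\Psi$.
\end{proof}

\section{Setting of the inverse problem}\label{s:setting}

\subsection{The modulus of continuity and the resolution}

Write $M_k[u^0]$ for the moment of the solution starting from $u^0$, and define
\[\Omega(\ep,\delta)=\sup\big\{\nm{u^0-\tilde u^0}:\ u^0,\tilde u^0\in\U_s,\ \nm{M_k[u^0]-M_k[\tilde u^0]}_{L^2}\le\delta\big\}.\]
Two such data can produce the same noisy observation. Every estimator therefore has worst-case error at least $\Omega(\ep,\delta)/2$.

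We define the \emph{resolution} $h=h(\ep,\delta)$ by
\begin{equation}\label{h}
h^pe^{-\ep/h^2}=\delta,\qquad p=s+k+1.
\end{equation}
The left-hand side increases with $h$. The number $q=\ep/h^2$ solves $q^{p/2}e^q=\ep^{p/2}/\delta$, so $h^s$ is comparable to the right-hand side of~\eqref{main}. We also have $h(\ep,C\delta)\le Ch(\ep,\delta)$ for $C\ge1$.

\subsection{From a moment to a boundary value}

\begin{lemma}\label{l:moment}
For $k\in\{0,1,2\}$ and at every time in $[0,T]$,
\begin{align}
|W_1|&\le C\big(|m_k^{(k)}|+\nm W_*+\ep|w_1|+\ep|w_2|\big),\label{mom1}\\
|m_k^{(k+1)}|&\le C\big(\nm w_*+E(w)^{1/2}\big).\label{mom2}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi_c=\cL_cx^2=-2xv_c+\ep(b+ca)$. Applying~\eqref{weak} twice gives
\begin{gather*}
M_2'=\ip{\psi_c}u-i_0^2b_1\ep^2u_1+x_1^2\nu(c),\qquad M_2''=\ip{\cL_c\psi_c}u-M_1'B+P,\\
B=\ip{(2x+\ep)a}u+x_1^2\nu'(c)\ge0,\qquad P=-\psi_c(x_0)b_1u_1+\psi_c(x_1)\nu(c)-i_0^2b_1\ep^2\dot u_1 .
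\end{gather*}
Since $\psi_c(x_0)=O(\ep)$, the term $P$ is a polynomial in $c$, $\ep u_1$, $\ep u_2$ with bounded coefficients. Together with~\eqref{M1}, this shows that each $M_k^{(k)}$ is a polynomial with bounded coefficients in $\ep u_1$, $\ep u_2$ and finitely many averages $\ip\phi u$, where $|\phi|+|\phi'|\le C(1+|x|)$. All these variables are bounded, by Lemma~\ref{l:apriori}.

Differentiating once more with~\eqref{weak}, we find that $M_k^{(k+1)}$ is a polynomial with bounded coefficients in $u_1,u_2,u_3$ and averages of functions of linear growth. These variables are bounded too, and taking differences gives~\eqref{mom2}.

For~\eqref{mom1}, write $\equiv$ for equality up to $O(\nm W_*+\ep|w_1|+\ep|w_2|)$. By~\eqref{sbp}, $\gamma\equiv0$ and $B-\tilde B\equiv0$. Also $\cL_c\psi_c(x_0)=2v_c(0)^2+O(\ep)$. Using~\eqref{sbp} again,
\[m_0=W_1,\qquad m_1'\equiv-v_c(0)W_1,\qquad m_2''\equiv v_c(0)\big(2v_c(0)+B\big)W_1 .\]
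The three coefficients are bounded away from zero, because $v_c(0)\ge v_*$ and $B\ge0$.
\end{proof}

\section{Solution of the inverse problem}\label{s:solution}

\subsection{A log-convexity inequality uniform in $\ep$}

We use the frequency function of Agmon--Nirenberg and Bardos--Tartar~\cite{AN,BT}. In~\cite{DM} it is applied after symmetrising the equation with the weight $e^{x/\ep}$, which costs $e^{C/\ep}$. Here the transport part $K$ is kept. The frequency can then grow quickly only through the outflow at the boundary, which the measurement controls.

\begin{proposition}\label{p:freq}
Let $Z\in C^1([0,T];\ell^2)$ satisfy~\eqref{Z}, with $Z(0)\neq0$, $0\le c\le\rho$ and $|\dot c|\le C$. Assume that, for some $f\in L^2$,
\begin{equation}\label{bc}
|Z_1|\le C\big(|f|+\nm Z+|Z_2-Z_1|+|Z_3-Z_2|\big).
\end{equation}
Let $\Lambda=1+\ep\nm{\nabla Z(0)}^2/\nm{Z(0)}^2$. There is $\eta_0>0$ such that, if $\ep\Lambda\le\eta_0$, then
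\[\nm{Z(0)}\le e^{C\Lambda}\max\big(\nm f_{L^2},\nm{Z(T)}\big).\]
\end{proposition}

\begin{proof}
As long as $Z\ne0$, set
\[H=\nm Z^2,\qquad D=\ip{SZ}Z,\qquad N=D/H,\qquad Y=SZ-NZ.\]
Then $N(0)\le C\Lambda$ and $\nm Y^2=\nm{SZ}^2-ND$.

\smallskip\noindent\textbf{First step: evolution of the frequency.}
Let $g_i=d_i\nabla Z_i$, $g_0=0$ and $\vartheta_i=v_i/(2d_i)$. The squares telescope in the following sum:
\[\ip{KZ}{SZ}=-\ep\sum_{i\ge1}(\vartheta_ig_i+\vartheta_{i-1}g_{i-1})(g_i-g_{i-1})=\ep\sum_{i\ge2}(\vartheta_i-\vartheta_{i-1})g_ig_{i-1}.\]
This is $O(D)$, because $\vartheta_i-\vartheta_{i-1}=O(\ep)$ and $D\asymp\ep^2\sum g_i^2$. Using~\eqref{SK} and $|\dot d_i|\le Cd_i$, we obtain
\begin{align}
H'&=-2D-v_1Z_1^2+2\ip rZ+O(H),\label{Hp}\\
D'&=-2\nm{SZ}^2+2\ip r{SZ}+O(D).\notag
\end{align}
Hence $HN'=D'-NH'=-2\nm Y^2+2\ip rY+Nv_1Z_1^2+O(D)$. By Young's inequality,
\begin{equation}\label{Np}
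N'+\frac{\nm Y^2}H\le C(1+N)+CN\frac{Z_1^2}H .
\end{equation}

\smallskip\noindent\textbf{Second step: absorption of the boundary term.}
Let $\Delta=|Z_2-Z_1|+|Z_3-Z_2|$. The first two rows of $S$ give
\[\Delta\le C\ep\big(|(SZ)_1|+|(SZ)_2|\big)\le C\sqrt\ep\,\nm Y+C\ep N(|Z_1|+\Delta).\]
Suppose that $\ep N\le\eta_1$, with $\eta_1$ small. Then~\eqref{bc} implies
\begin{equation}\label{Z1}
Z_1^2\le C\big(f^2+H+\ep\nm Y^2\big).
\end{equation}
After decreasing $\eta_1$, we can absorb the last term in~\eqref{Np}, which becomes
\begin{equation}\label{Np2}
N'+\frac{\nm Y^2}{2H}\le C(1+N)\Big(1+\frac{f^2}H\Big).
\end{equation}

\smallskip\noindent\textbf{Third step: a stopping time.}
Take any $\sigma$ with $\max(\nm f_{L^2},\nm{Z(T)})<\sigma<\nm{Z(0)}$. If there is none, there is nothing to prove. Let $t_1<T$ be the first time at which $H=\sigma^2$. Then $\int_0^{t_1}f^2/H\le1$. For $t\le t_1$, as long as $\ep N\le\eta_1$, Gronwall's lemma applied to~\eqref{Np2} gives
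\[N(t)+\int_0^t\frac{\nm Y^2}H\le C\Lambda .\]
If $C\eta_0<\eta_1$, this holds on all of $[0,t_1]$ by continuity. By~\eqref{Hp} and~\eqref{Z1},
\[\log\frac{H(0)}{\sigma^2}\le C\int_0^{t_1}\Big(1+N+\frac{f^2+\ep\nm Y^2}H\Big)dt\le C\Lambda .\]
Let $\sigma$ decrease to its lower bound.
\end{proof}

\subsection{Initial time observability}

\begin{theorem}\label{th:obs}
Let $T>T_*$ and $k\in\{0,1,2\}$. There are $C,\eta>0$ with the following property. Let $u^0\ne\tilde u^0$ belong to $\U_1$, and let $\xi=\nm{w^0}/\nm{W^0}$ be the frequency of their difference. If $\xi\le\eta/\ep$, then
\begin{equation}\label{obs}
\nm{u^0-\tilde u^0}\le C\,\xi^{k+1}e^{C\ep\xi^2}\,\nm{M_k[u^0]-M_k[\tilde u^0]}_{L^2}.
\end{equation}
\end{theorem}

\begin{proof}
The support condition gives $\xi\ge1/L$. By~\eqref{mom1}, $Z=e^xW$ satisfies~\eqref{bc} with $f=m_k^{(k)}$, and $\Lambda\le1+C\ep\xi^2$. For small $\eta$, Proposition~\ref{p:freq} applies, and Proposition~\ref{p:flush} gives $e^{C\Lambda}\nm{Z(T)}<\nm{Z(0)}$. Hence
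\[\nm{W^0}\le C_1e^{C_1\ep\xi^2}\nm{m_k^{(k)}}_{L^2}.\]
By~\eqref{mom2} and~\eqref{lip}, $\nm{m_k^{(k+1)}}_{L^2}\le C\nm{w^0}=C\xi\nm{W^0}$. For $0<\ell\le T$, the usual interpolation inequality on $(0,T)$ therefore gives
\[\nm{m_k^{(k)}}_{L^2}\le C\ell^{-k}\nm{m_k}_{L^2}+C\ell\,\xi\nm{W^0}.\]
Choose $\ell=\kappa\xi^{-1}e^{-C_1\ep\xi^2}$, absorb the last term, and multiply by $\xi$.
\end{proof}

\begin{theorem}\label{th:stab}
Let $T>T_*$, $k\in\{0,1,2\}$ and $s\ge1$. For every $\delta>0$,
\[\Omega(\ep,\delta)\le C\max\big(h(\ep,\delta),\ep\big)^s .\]
\end{theorem}

\begin{proof}
The operator $\nabla$ generates a contraction semigroup on $\ell^2$. The Kallman--Rota inequality~\cite{KR} for such generators gives $\nm{\nabla f}^2\le4\nm f\nm{\nabla^2f}$. So each ratio $\nm{\nabla^{j+1}W^0}/\nm{\nabla^jW^0}$ is at least a quarter of the previous one. The first ratio is $\xi$, hence
\[\xi^s\nm{w^0}\le C\nm{\nabla^sw^0}\le C_1.\]
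Define $\ell$ by $\nm{w^0}=C_1\ell^s$, so that $\xi\le1/\ell$. If $\ell\le\ep/\eta$ we are done. Otherwise~\eqref{obs} gives $\ell^pe^{-C\ep/\ell^2}\le C\delta$, and~\eqref{h} yields $\ell\le Ch$.
\end{proof}

For $\delta\ge e^{-1/\ep}$ we have $h\ge\ep$, so this proves the upper bound in~\eqref{main}.

\subsection{Estimates for least-squares methods}

The set $\U_s$ is compact, convex and finite-dimensional. We regularise by minimising over it, which requires no knowledge of $\delta$.

When $k=1$, the nonlinearity can be removed. Truncate the observation $y$ to $[0,\rho]$, which does not increase its error. Let $M^y[z^0]=\ip xz$, where
\[\dot z=A_{\rho-y}z+\nu(\rho-y)\bfe,\qquad z(0)=z^0.\]
The map $z^0\mapsto M^y[z^0]$ is affine.

\begin{theorem}\label{th:est}
Let $T>T_*$, $u^0\in\U_s$ and $\nm{y-M_k[u^0]}_{L^2}\le\delta$.
\begin{enumerate}
\item[(i)] Let $M^{\rm app}:\U_s\to L^2$ be continuous, with $\sup_{\U_s}\nm{M^{\rm app}-M_k}_{L^2}\le\sigma$. The exact model, with $\sigma=0$, is allowed. Every minimiser $\hat u^0$ of $\nm{M^{\rm app}[\cdot]-y}_{L^2}$ on $\U_s$ satisfies
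\[\nm{\hat u^0-u^0}\le C\max\big(h(\ep,\delta+\sigma),\ep\big)^s.\]
\item[(ii)] If $k=1$, every minimiser on $\U_s$ of the convex quadratic functional $\nm{M^y[\cdot]-y}_{L^2}^2$ satisfies the same bound with $\sigma=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), the triangle inequality gives $\nm{M_k[\hat u^0]-M_k[u^0]}_{L^2}\le2(\delta+\sigma)$, and Theorem~\ref{th:stab} applies.

For (ii), let $\tilde u$ solve~\eqref{BD} with datum $z^0\in\U_s$. Then $z-\tilde u$ solves~\eqref{diff} with $c=\rho-y$, $\gamma=M_1[z^0]-y$ and zero initial datum. Lemma~\ref{l:energy} gives
\[|M^y[z^0]-M_1[z^0]|^2(t)\le C\int_0^t|M_1[z^0]-y|^2 .\]
By the triangle inequality and Gronwall's lemma, the residuals $\nm{M^y[z^0]-y}_{L^2}$ and $\nm{M_1[z^0]-y}_{L^2}$ are comparable, uniformly on $\U_s$. Hence $\nm{M_1[\hat u^0]-y}_{L^2}\le C\delta$, and we conclude as before.
\end{proof}

Part (i) bears on the balance discussed in~\cite{DM}. The bound depends on an approximate model only through its accuracy $\sigma$, however ill-posed that model may be.

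\section{Optimality}\label{s:opt}

We use two elementary constructions. Let $I\subset[0,L)$ be a compact interval.
\begin{enumerate}
\item[(a)] Let $\bar u$ be a small multiple of a smooth cut-off function equal to $1$ on $I$ and supported in $\{x<L\}$. Then $\bar u\pm z\in\U_s$ whenever $z$ is supported in $I$ and $\nm z_{H^s}\le\kappa$.
\item[(b)] For $1\le n\le\kappa/\ep$, let $V_n$ be spanned by $5n$ disjoint translates in $I$ of a fixed smooth bump, rescaled to width $|I|/(5n)$. Then $\dim V_n=5n$, and $\nm z_{H^s}\le Cn^s\nm z$ on $V_n$.
\end{enumerate}

\subsection{The lower bound}

\begin{theorem}\label{th:low}
Let $T>0$, $k\in\{0,1,2\}$ and $s\ge1$. Assume that $a$ and $b$ are analytic near some $x_*\in(0,L)$. There is $\eta>0$ such that
\[\Omega(\ep,\delta)\ge\kappa\,h(\ep,\delta)^s\qquad\text{for }e^{-\eta/\ep}\le\delta\le1 .\]
For $\delta\ge\ep^{p/2}$, analyticity is not needed.
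\end{theorem}

Let $B_r$ denote the complex disc of centre $x_*$ and radius $r$. Fix $r$ such that $a,b$ are holomorphic and bounded on $B_{8r}$, and $B_{8r}\cap\mathbb R\subset(0,L)$. Let $I=[x_*-r,x_*+r]$. We first show that oscillations are damped before they affect the moments.

\begin{lemma}\label{l:inv}
There is $t_0\in(0,T)$ with the following property. Let $1\le n\le r/\ep$ and $\dot z=A_cz$, with $0\le c(t)\le\rho$. Assume that $z^0$ is supported in $I$ and orthogonal to the polynomials of degree less than $n$. Then
\[\max_{j\le2}\,\sup_{[0,t_0]}|\ip{x^j}z|\le Ce^{-n}\nm{z^0},\qquad\nm{z(t_0)}_*\le Ce^{-\kappa\ep n^2}\nm{z^0}.\]
\end{lemma}

\begin{proof}
Normalise $\nm{z^0}=1$. By~\eqref{l1}, $\ip1{|z|}\le C$ and $\ip{e^{|x-x_*|/\ep}}{|z|}\le Ce^{(r+Ct)/\ep}$. If $t_0$ is small, it follows that
\begin{equation}\label{far}
\ep\sum_{|x_i-x_*|\ge4r}e^{x_i}|z_i(t)|\le Ce^{-3r/(2\ep)},\qquad t\le t_0 .
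\end{equation}

Let $\phi$ be entire, with $|\phi|\le1$ on $B_{8r}$ and $|\phi(x)|\le e^x$ for $x\ge0$. We claim that
\begin{equation}\label{claim}
|\ip\phi{z(t)}|\le Ce^{-n},\qquad t\le t_0.
\end{equation}
Let $\Sigma_j=\{0<t_j<\dots<t_1<t\}$, of volume $t^j/j!$, and let $\phi_j=A^*_{c(t_j)}\cdots A^*_{c(t_1)}\phi$. Iterating the equation gives
\[\ip\phi{z(t)}=\sum_{j=0}^{n-1}\int_{\Sigma_j}\ip{\phi_j}{z^0}+\int_{\Sigma_n}\ip{\phi_n}{z(t_n)} .\]
For $j\le n$, at the grid points of $B_{4r}$, the sequence $\phi_j$ agrees with the holomorphic function $\cL_{c(t_j)}\cdots\cL_{c(t_1)}\phi$. We estimate this function by Ovsyannikov's method~\cite{Ov}. Shrink the radius by $4r/j\ge4\ep$ at each of the $j$ steps and use Cauchy's inequality. This gives $|\phi_j|\le(Cj)^j$ on $B_{4r}$. For small $t_0$ we thus have $|\Sigma_j|\sup_{B_{4r}}|\phi_j|\le4^{-j}$.

On $I$, the function $\phi_j$ differs from its Taylor polynomial of degree $n-1$ by at most $2\cdot4^{-n}\sup_{B_{4r}}|\phi_j|$. So the sum over $j<n$ is $O(4^{-n})$. The contribution of $B_{4r}$ to the last integral is also $O(4^{-n})$. Outside $B_{4r}$ we use $|\phi_n|\le(C/\ep)^ne^x$ and~\eqref{far}. For small $t_0$, this part is at most $Ce^{Ct_0/\ep}e^{-3r/(2\ep)}\le Ce^{-r/\ep}\le Ce^{-n}$. This proves~\eqref{claim}, and hence the bound on the moments.

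Next, \eqref{claim} shows that $\hat z(t,\omega)=\ip{e^{-\ii\omega x}}{z(t)}$ is $O(e^{-n/2})$ for $|\omega|\le n/(16r)$. Extend $z$ by zero to $\mathbb Z$. Parseval's identity gives
\[E(z)=\frac2{\pi\ep}\int_{-\pi/\ep}^{\pi/\ep}\sin^2\Big(\frac{\ep\omega}2\Big)|\hat z|^2d\omega\ge\kappa\ep n^2\big(\nm z^2-Cne^{-n}\big).\]
Lemma~\ref{l:energy} then yields $\nm{z(t_0)}^2\le C(e^{-\kappa\ep n^2}+ne^{-n})$. Since $\ep n^2\le rn$, this and~\eqref{far} give the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
We count dimensions, in the spirit of~\cite{Ma}, and use the Borsuk--Ulam theorem as in~\cite{DHM}. Let $n\le\kappa/\ep$. The elements of $V_n$ orthogonal to the polynomials of degree less than $n$ form a space of dimension at least $4n$. Let $\mathcal S$ be its sphere of radius $\kappa n^{-s}$, so that $\bar u\pm z^0\in\U_s$ for $z^0\in\mathcal S$.

Divide $[t_0,T]$ into $n$ equal intervals and choose three points in each. The values of $M_k[\bar u+z^0]-M_k[\bar u-z^0]$ at these points define an odd continuous map $\mathcal S\to\mathbb R^{3n}$. It vanishes at some $z^0$. Take $u^0=\bar u+z^0$ and $\tilde u^0=\bar u-z^0$.

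By Lemma~\ref{l:inv} and~\eqref{lin},
\[\sup_{[0,t_0]}|m_k|\le Cn^{-s}e^{-n},\qquad\nm{w(t_0)}_*\le Cn^{-s}e^{-\kappa\ep n^2}.\]
By Rolle's theorem, each of $m_k,\dots,m_k^{(k)}$ has a zero in every subinterval. Poincar\'e's inequality, \eqref{mom2} and~\eqref{lip} give
\[\nm{m_k}_{L^2(t_0,T)}\le Cn^{-k-1}\nm{m_k^{(k+1)}}_{L^2(t_0,T)}\le Cn^{-k-1}\nm{w(t_0)}_* .\]
Altogether,
\[\nm{w^0}\geq\kappa n^{-s},\qquad\nm{m_k}_{L^2}\le Cn^{-p}e^{-\kappa\ep n^2}.\]
The last bound is at most $\delta$ for $n=\lceil C_2/h\rceil$, with $C_2$ large. If $e^{-\eta/\ep}\le\delta\le1$, then $\ep/\sqrt\eta\le h\le2$. So $n\asymp1/h$, and $n\le\kappa/\ep$ for small $\eta$.

Without analyticity, take $t_0=0$ and omit Lemma~\ref{l:inv}. This gives $\nm{m_k}_{L^2}\le Cn^{-p}$, which suffices when $\delta\ge\ep^{p/2}$.
\end{proof}

\subsection{The observation time and the monomer scale}

The threshold $T_*$ in Theorem~\ref{th:stab} cannot be lowered.

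\begin{proposition}
If $a,b$ are constant and $T<T_*$, then $\Omega(\ep,e^{-\kappa/\ep})\ge\kappa$ for $k\in\{0,1,2\}$.
\end{proposition}

\begin{proof}
Choose $\sigma>0$ and $I=[L',L'']\subset(0,L)$ with $v_{\rho-\sigma}T<L'$. Take $\bar u$ so small that $2\ip x{\bar u}\le\sigma/2$. Take $w^0\in V_1$ orthogonal to $1,x,x^2$, with $\nm{w^0}=\kappa$, and consider the data $\bar u\pm w^0/2$. By~\eqref{M1}, $M_1'\le C\ep$, so $c\ge\rho-\sigma$ on $[0,T]$.

Let $z$ be as in~\eqref{lin}. The weight $\chi=e^{-\mu x/\ep}$ satisfies $\cL_c\chi\le\mu\ep^{-1}(v_{\rho-\sigma}+C\mu)\chi$. For small $\mu$, \eqref{l1} gives $|z_1|\le Ce^{-\kappa/\ep}$ on $[0,T]$. The operator $\cL_c$ lowers the degree of polynomials. By~\eqref{weak}, $\ip{x^j}z$ is therefore exponentially small for $j\le2$. By~\eqref{lin}, so is $m_k$.
\end{proof}

Nor can the term $\ep^s$ in Theorem~\ref{th:stab} be removed. A noiseless mass curve need not determine the distribution.

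\begin{proposition}
Let $a=\nu=0$ and $k=1$. There are smooth rates $b^\ep$, converging in $C^2$ to a rate that satisfies~\eqref{H}, for which $\Omega(\ep,0)\ge\kappa\ep^s$ for every $T$.
\end{proposition}

\begin{proof}
Start from $b(x)=1+16x/L$ on $[0,L]$, and let $\sigma=16\ep/L$. Let $n$ be the first index with $x_n\ge L/2$, and put $\lambda=b_n\in[9,10]$. Define $J_1=1$, $J_{i+1}=(1-\lambda/b_i)J_i$ and $\varphi_i=J_i/b_i$. Then $\varphi_i=0$ for $i>n$, and $A_0\varphi=-\lambda\varphi/\ep$. By~\eqref{weak}, $\ip x\varphi=0$ if and only if $\Sigma:=i_0+\sum_iJ_i=0$.

Summing $b_iJ_{i+1}-b_{i-1}J_i=(\sigma-\lambda)J_i$ gives
\[\sum_{i>j}J_i=\frac{b_jJ_{j+1}}{\lambda-\sigma}.\]
In particular $|\Sigma|\le C$. Let $j$ be the last index with $x_j\le L/16$. Then $j\ge\kappa/\ep$ and $|J_j|\ge3^{j-1}$. Replacing $1/b_j$ by $1/b_j+q$ changes $\Sigma$ by $-q\lambda b_jJ_j/(\lambda-\sigma)$. Some $q=O(3^{-j})$ therefore makes $\Sigma$ vanish. This change is produced by adding to $b$ a bump of width $\ep$, whose $C^2$ norm is $O(\ep^{-2}3^{-j})$.

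For the new rate, the eigenvector $\varphi$ generates a solution with zero mass at all times. The data $\bar u\pm\kappa\ep^s\varphi/\nm\varphi$ are admissible by (a), and they have the same mass curve.
\end{proof}

\section{Power-law rates}\label{s:power}

For droplets and crystals, the classical rates grow like a power of the size, and~\eqref{H} fails at $x=0$. We show that this can change the exponent of the resolution. In this section,
\[a=\nu=0,\qquad b(x)=x^\alpha\ \ (0<\alpha<1),\qquad k=0,\qquad T=\infty,\]
and the data in $\U_s$ are also required to vanish for $x<L_0$, where $0<L_0<L$. Let $j_1$ and $j_2$ be the first indices with $x_{j_1}\ge L_0/2$ and $x_{j_2}\ge L_0$. Put
\[Q_i(\omega)=\prod_{j<i}\Big(1+\frac{\ii\ep\omega}{b_j}\Big),\qquad\Pi=|Q_{j_2}|,\]
and define $h_\alpha$ by $h_\alpha^{s+1}=\delta\,\Pi(1/h_\alpha)$.

\begin{theorem}\label{th:power}
There is $\eta>0$ such that $\Omega(\ep,\delta)\asymp h_\alpha^s$ for $e^{-\eta/\ep}\le\delta\le1$. In particular, if $\delta=\ep^A$ with a fixed $A>(s+1)/2$, then
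\[h_\alpha\asymp\begin{cases}\ep^{1/2}|\log\ep|^{-1/2},&\alpha<1/2,\\ \ep^{1/2},&\alpha=1/2,\\ \ep^{1-\alpha}|\log\ep|^{-\alpha},&\alpha>1/2.\end{cases}\]
\end{theorem}

\begin{proof}
Since $\ep\sum_{j<j_2}1/b_j\le C$ and $j_2-j_1\asymp1/\ep$, we have
\begin{equation}\label{Pi}
\Pi(\omega)\le e^{C|\omega|},\qquad\text{and}\qquad \Pi(\omega)\ge e^{\kappa\ep\omega^2}|Q_{j_1}(\omega)|\quad\text{for }|\omega|\le1/\ep .
\end{equation}
In particular, $\delta\ge e^{-\eta/\ep}$ forces $h_\alpha/\ep$ to be large when $\eta$ is small.

Let $J_i=b_iw_i$ and $\mu_0=m_0(0)$. Extend $J_i$ and $W_i$ by zero for $t<0$, and take Fourier transforms in time. As $w_i^0=0$ for $i<j_2$,
\begin{equation}\label{F}
\hat J_i=Q_i\hat J_1,\qquad\ii\omega\hat W_i=\mu_0-\hat J_i\qquad(i\le j_2).
\end{equation}
Moreover $\dt\,\ep\sum_{i\ge j_2}J_i^2/b_i\le-J_{j_2}^2$, so $\nm{J_{j_2}}_{L^2}\le C\nm{w^0}$.

\smallskip\noindent\textbf{Upper bound.}
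The sites $i\ge j_1$ form a closed system, whose moment of order zero is $W_{j_1}$. After relabelling the sites, and modifying $b$ where it is not used, this system satisfies~\eqref{H}. Let $\xi$ be the frequency of $w^0$ for it. For $\xi\le\eta/\ep$, Theorem~\ref{th:obs} gives
\begin{equation}\label{sub}
\nm{w^0}\le C_1\xi e^{C_1\ep\xi^2}\nm{W_{j_1}}_{L^2}.
\end{equation}
Fix a large $C_2$, and decrease $\eta$ so that $1\le C_2\xi\le1/\ep$. For $|\omega|\le C_2\xi$ we use
\[\hat W_{j_1}=Q_{j_1}\hat m_0+\mu_0\frac{1-Q_{j_1}}{\ii\omega},\]
noting that $|1-Q_{j_1}|\le C|\omega|$ when $|\omega|\le1$. For larger $|\omega|$ we use~\eqref{F}, \eqref{Pi} and the monotonicity of $\Pi/|Q_{j_1}|$ in $|\omega|$. This yields
\[\nm{W_{j_1}}_{L^2}\le C|Q_{j_1}(C_2\xi)|\big(\nm{m_0}_{L^2}+|\mu_0|\big)+\frac{C}{C_2\xi}e^{-\kappa C_2^2\ep\xi^2}\nm{w^0}.\]
By~\eqref{l1} with $\chi=e^{-x/\ep}$, we have $|m_0'|=|J_1|\le Ce^{-\kappa/\ep}\nm{w^0}$ on a fixed interval $[0,t_0]$. Hence $|\mu_0|\le C\nm{m_0}_{L^2}+Ce^{-\kappa/\ep}\nm{w^0}$.

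Insert these bounds into~\eqref{sub}. By~\eqref{Pi}, both terms containing $\nm{w^0}$ are absorbed if $C_2$ is large and then $\eta$ is small. Using~\eqref{Pi} again,
\[\nm{w^0}\le C\xi\,\Pi(C_2\xi)\nm{m_0}_{L^2}.\]
The proof of Theorem~\ref{th:stab} now gives $\Omega\le Ch_\alpha^s$.

\smallskip\noindent\textbf{Lower bound.}
The function
\[\hat J_{j_2}(\omega)=\ep\sum_{l\ge j_2}w_l^0\prod_{j=j_2}^l\Big(1+\frac{\ii\ep\omega}{b_j}\Big)^{-1}\]
is holomorphic for $|\omega|\le\kappa/\ep$, where it is bounded by $Ce^{C|\omega|}\nm{w^0}$. Take $I\subset(L_0,L)$ and $n\le\kappa/\ep$. Vanishing to order $n+1$ at $\omega=0$ imposes $n+1$ real linear conditions on $w^0$. Choose $w^0\in V_n$ satisfying them, with $\nm{w^0}=\kappa n^{-s}$.

Then $\mu_0=\hat J_{j_2}(0)=0$, and $|\hat m_0|=|\hat J_{j_2}|/(|\omega|\Pi)$. The Schwarz lemma on the disc of radius $n$ gives $|\hat m_0|\le Cn^{-1}e^{-2n}\nm{w^0}$ for $|\omega|\le\kappa n$. Decrease $\kappa$ so that $\Pi(\kappa n)\le e^n$. For $|\omega|>\kappa n$ we use the bound on $\nm{J_{j_2}}_{L^2}$. We obtain
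\[\nm{m_0}_{L^2}\le Cn^{-s-1}/\Pi(\kappa n).\]
This is at most $\delta$ for $n=\lceil C/h_\alpha\rceil$. The data $\bar u\pm w^0/2$, with $\bar u$ supported in $(L_0,L)$, give the lower bound.

\smallskip\noindent\textbf{The three regimes.}
With $\tau=\ep^{1-\alpha}\omega$, we have $2\log\Pi(\omega)=\sum_{j<j_2}\log\big(1+\tau^2(i_0+j)^{-2\alpha}\big)$. Up to constants, this sum is
\begin{itemize}
\item $\ep\omega^2$, if $\alpha<1/2$ and $0\le\omega\le1/\ep$;
\item $\tau^2|\log\ep|$, if $\alpha=1/2$ and $0\le\tau\le\ep^{-1/4}$;
\item $\tau^{1/\alpha}$, if $\alpha>1/2$ and $1\le\tau\le\ep^{-\alpha}$.
\end{itemize}
When $h$ is a fixed multiple of the claimed value, $\log(h^{s+1}/\delta)\asymp|\log\ep|$. Comparing with $\log\Pi(1/h)$ for a large and a small multiple gives the formulas.
\end{proof}

\section{Conclusion}

For a dissolving sample of polymers with about $1/\ep$ monomers each, one moment resolves the initial distribution to within about $h/\ep$ monomers, with $h$ given by~\eqref{h}. When the noise exceeds $\ep^{(s+k+1)/2}$, the problem is as stable as its transport approximation suggests. Below that level it is severely ill-posed, and this is a property of the reactions rather than of the advection-diffusion approximation. Under~\eqref{H}, size dependence, attachment and nucleation affect only the constants and the dissolution time.

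We have not treated the endpoint $T=T_*$, unknown rates, or the ripening regime in which the largest polymers keep growing. Theorem~\ref{th:power} is limited to pure depolymerisation with the number of polymers measured, and it would be useful to extend it to mass measurements.

\end{document}
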